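\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\overline{\mathbf B}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pr}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Sam}{Sam}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

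\begin{document}

\begin{abstract}
We study the Polish isometry groups of all irreducible separable Riemannian symmetric spaces of infinite dimension and non-compact type. The real hyperbolic space was treated by Duchesne. We obtain the following.
\begin{itemize}
\item In finite rank $p$, the universal minimal flow, the universal proximal flow and the Furstenberg boundary are suspensions of those of $\GL_p$ over an operator ball.
\item In infinite rank, these three flows coincide for the identity component. They are a non-metrizable compactification of a space of continuous flags.
\item All these groups have automatic continuity.
\item Their topology is minimal if and only if the rank is finite.
\end{itemize}
On the way, we show that the group of absolutely continuous increasing homeomorphisms of the interval is extremely amenable.
\end{abstract}

\title[Isometries of infinite dimensional symmetric spaces]{The Polish isometry groups of infinite dimensional symmetric spaces}
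\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symmetric spaces and their isometries}
In \cite{Duc23}, Duchesne computed the Furstenberg boundary and the universal minimal flow of $\mathrm{PO}(1,\infty)$, the isometry group of the infinite dimensional real hyperbolic space. He also proved that this Polish group is minimal and has automatic continuity. The hyperbolic space is the first member of a list of symmetric spaces and, to our knowledge, the only one for which these four problems have been solved. We solve them for the whole list.

Let $\K$ be $\R$, $\mathbb C$ or the quaternions $\mathbb H$. We consider a separable infinite dimensional Hilbert space $\HH$ over $\K$, with scalars on the right, and an isometry $J$, of one of three types.
\begin{itemize}
\item[(I)] $\HH=\K^p\oplus\HH_-$ with $1\le p<\infty$, and $J=1\oplus(-1)$.
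\item[(II)] $\HH=L^2([-1,1],\K)$ and there is no $J$. Terms and conditions involving $J$ are then to be omitted.
\item[(III)] $\HH=L^2([-1,1],\K)$ and $Jf(t)=\epsilon(t)\varsigma(f(-t))$. Here $\epsilon$ is $1$ or the sign function, and $\varsigma$ is the identity or, if $\K=\mathbb C$, possibly the conjugation.
\end{itemize}
We set
$$G=\{g\in\GL(\HH);\ g^*g-1\text{ is Hilbert--Schmidt},\ g^*Jg=J\},\qquad X=G/K,$$
where $K$ consists of the unitary elements of $G$. Type (I) gives $\OO(p,\infty)$, $\UU(p,\infty)$ and $\Sp(p,\infty)$, and $X$ has rank $p$. The other types give ten spaces of infinite rank. They correspond to the three general linear groups and to $\OO(\infty,\infty)$, $\UU(\infty,\infty)$, $\Sp(\infty,\infty)$, $\Sp_\infty(\R)$, $\OO^*(\infty)$, $\OO_\infty(\mathbb C)$, $\Sp_\infty(\mathbb C)$. Up to scaling, these are all the irreducible separable infinite dimensional Riemannian symmetric spaces with non-positive curvature operator \cite{Duc15}. Throughout, $X$ is any of them; reducible spaces are not considered.

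The group $\Isom(X)$ is Polish for pointwise convergence. The group $G$ has a natural Polish topology too. If $Z\le G$ is the compact group of central scalars, then $G/Z$ is an open subgroup of finite index of $\Isom(X)$ (Proposition~\ref{isom}).

\subsection{Flows and amenability}
A \emph{flow} of a topological group $H$ is a continuous action on a non-empty compact Hausdorff space $\Omega$. It is \emph{minimal} if all orbits are dense. It is \emph{strongly proximal} if every orbit closure in $\Prob(\Omega)$ contains a Dirac mass, and \emph{proximal} if this holds for the measures $\frac12(\delta_\omega+\delta_{\omega'})$. We write $M(H)$, $\Pi(H)$ and $\Pi_s(H)$ for the universal minimal, minimal proximal and minimal strongly proximal flows \cite{Gla76}. The last one is the \emph{Furstenberg boundary}.

In type (I), let $L=\GL_p(\K)$ and let $\B$ be the set of operators $z\colon\K^p\to\HH_-$ of norm at most $1$, with the weak topology. The equation
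\begin{equation}\label{cocycle}
g\binom1z=\binom1{gz}c(g,z)
\end{equation}
defines an action of $G$ on $\B$ and a cocycle $c$ with values in $L$. The \emph{suspension} of an $L$-flow $M$ is $S(M)=\B\times M$ with the action $g(z,m)=(gz,c(g,z)m)$.

\begin{thm}\label{finite}
If $X$ has finite rank $p$, then
$$M(G)=S(M(L)),\qquad \Pi(G)=S(\Pi(L)),\qquad \Pi_s(G)=S(\Flag(\K^p)),$$
where $\Flag(\K^p)$ is the manifold of complete flags.
\end{thm}

For $p=1$ and $\K=\R$, dividing by $Z$ gives back the flows of \cite{Duc23}, and the idea of a suspension over a weakly compact ball comes from that paper. As with $M(\R)$ there, the flows $M(L)$ and $\Pi(L)$ of the Lie group $L$ are not described further.

In infinite rank, the answer has a different form. Let $\HH_t=L^2([-1,t],\K)$ and let $P$ be the group of elements of $G$ that permute the members of the continuous flag $\{\HH_t;\ -1\le t\le1\}$. The \emph{Samuel compactification} $\Sam(G/P)$ is taken for the uniform structure with entourages $\{(y,uy);\ y\in G/P,\ u\in U\}$, where $U$ is an identity neighborhood. It is a $G$-flow that maps to every $G$-flow having a $P$-fixed point \cite[\S3.2]{Zuc21}.

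\begin{thm}\label{infinite}
If $X$ has infinite rank, then
$$M(G)=\Pi(G)=\Pi_s(G)=\Sam(G/P).$$
This flow has a comeager orbit and is not metrizable.
\end{thm}

Thus no locally compact group appears any more. The first non-metrizable universal minimal flows with a comeager orbit were found by Kwiatkowska \cite{Kwi18}, for groups acting on dendrites; see also \cite{BT23}. The group $P$ has the following group as a quotient.

\begin{thm}\label{ac}
The Polish group $\AC$ of increasing homeomorphisms $h$ of $[0,1]$ such that $h$ and $h^{-1}$ are absolutely continuous is extremely amenable, that is, all its flows have a fixed point.
\end{thm}

For the full isometry group we deduce the following.

\begin{cor}\label{full}
The flow $M(\Isom(X))$ is the induced flow $\Isom(X)\times_{G/Z}(M(G)/Z)$. As $G$-flows, $\Pi(\Isom(X))=\Pi(G)$ and $\Pi_s(\Isom(X))=\Pi_s(G)$. The Furstenberg boundary is metrizable if and only if the rank is finite. It is the universal proximal flow if and only if the rank is $1$ or infinite.
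\end{cor}

\subsection{Automatic continuity}
A topological group has \emph{automatic continuity} if all its homomorphisms to separable groups are continuous. Tsankov proved this for $\OO(\infty)$ and $\UU(\infty)$, the full orthogonal and unitary groups with the strong topology \cite[Theorem 1]{Tsa13}.

\begin{thm}\label{auto}
For every $X$, the groups $G$ and $\Isom(X)$ have automatic continuity.
\end{thm}

As in \cite{MP19,Duc23}, we apply Tsankov's theorem inside point stabilizers. We do not go through the Steinhaus property: a Baire category argument reduces the problem to algebraic generation.

\subsection{Minimality of the topology}
A Hausdorff group topology is \emph{minimal} if no strictly coarser group topology is Hausdorff. Stojanov proved this for the unitary group \cite{Sto84}.

\begin{thm}\label{minimal}
The Polish group $\Isom(X)$ is minimal if and only if $X$ has finite rank.
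\end{thm}

By Theorem~\ref{auto}, $\Isom(X)$ therefore has a unique separable Hausdorff group topology exactly when the rank is finite.

\section{The Polish groups}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\pr_V$ for the orthogonal projection onto $V$. Note that $J^*=J^{-1}=\pm J$.

\subsection{Cartan decomposition}
The relation $g^*Jg=J$ means that $g$ is fixed by the automorphism $\theta(g)=J^{-1}(g^*)^{-1}J$, which respects polar decompositions. So $(k,Y)\mapsto ke^Y$ is a bijection $K\times\pp\to G$, where $\pp$ is the space of self-adjoint Hilbert--Schmidt operators anticommuting with $J$. Following Shale \cite{Sha62}, we give $G$ the product of the strong topology on $K$ and the $\|\cdot\|_2$-topology on $\pp$. This is a Polish group topology, because $K$ acts continuously on Hilbert--Schmidt operators by conjugation, and polar decomposition is $\|\cdot\|_2$-continuous on invertible Hilbert--Schmidt perturbations of $1$.

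In type (I), each $Y\in\pp$ has rank at most $2p$ and $\|e^Yk|_{\K^p}\|^2=\cosh(2\|Y\|)$ for $k\in K$. Hence the topology of $G$ is then that of pointwise convergence on $\HH$.

The distance on $X$ is $d(gK,hK)=\|\log|g^{-1}h|\|_2$. At the base point $o$, the tangent space is $\pp$, the exponential map is the homeomorphism $Y\mapsto e^Yo$, and the curvature tensor is $[[Y,Y'],Y'']$ up to sign.

\subsection{Isotropic vectors and frames}
A vector $x$ is \emph{isotropic} if $\langle x,Jx\rangle=0$; in type (II) all vectors are. To a unit isotropic vector we attach $Y_x=xx^*-(Jx)(Jx)^*\in\pp$. A \emph{frame} is a finite or infinite sequence $(x_i)$ such that the vectors $x_i,Jx_i$ together form an orthonormal family. Equivalently, the $Y_{x_i}$ commute and are pairwise orthogonal. By the spectral theorem, every $Y\in\pp$ is $\sum y_iY_{x_i}$ for a frame $(x_i)$ and a real $\ell^2$-sequence $(y_i)$.

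The \emph{standard frame} $(\xi_i)$ is a fixed orthonormal basis of $\HH$ in type (II), and of $L^2([0,1],\K)$ in type (III).

\begin{lem}\label{witt}
In infinite rank, $K$ is a finite product of groups $\OO(\infty)$, $\UU(\infty)$, $\Sp(\infty)$. Two frames of the same length are in the same $K$-orbit if they are finite, or if each comes from a frame by deleting infinitely many vectors.
\end{lem}

\begin{proof}
The map $J$ and the multiplications by the standard units of $\K$ generate a finite group, whose centralizer in the real orthogonal group of $\HH$ is $K$. All unit isotropic vectors generate isomorphic real representations $\varrho$ of this finite group, and $\HH\simeq\varrho^{\oplus\infty}$. Schur's lemma gives the first assertion. For frames as in the statement, the orthogonal complement of the $x_i,Jx_i$ contains each constituent of $\varrho$ with infinite multiplicity. So the two complements are isomorphic, and the isometry between the two spans extends to an element of $K$.
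\end{proof}

\begin{lem}\label{scalar}
A linear map of $\HH$ preserving every isotropic line is a central scalar.
\end{lem}

\begin{proof}
This is standard for a map preserving all lines of a space of dimension at least $2$, which settles type (II). In type (III), apply this fact to $L^2([0,1])$, $L^2([-1,0])$ and the span of $\xi_1,J\xi_2$. In type (I), every non-isotropic line is the intersection of two planes of signature $(1,1)$, and such planes are spanned by isotropic lines.
\end{proof}

In type (I), let $K_-\le K$ be the unitary group of $\HH_-$. If $V\supset\K^p$ is a finite dimensional subspace, $G_V$ is the Lie group of elements of $G$ that are trivial on $V^\perp$. Its Lie algebra $\mathfrak g_V$ is spanned over $\R$ by the operators $x\wedge y=(xy^*-yx^*)J$ with $x,y\in V$. One has $g(x\wedge y)g^{-1}=gx\wedge gy$.

\subsection{The full isometry group}

\begin{prop}\label{isom}
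The topological group $G/Z$ is an open normal subgroup of finite index of $\Isom(X)$. In infinite rank, the differential of any isometry fixing $o$ preserves the operator norm on $\pp$.
\end{prop}

\begin{proof}
The map $G\to\Isom(X)$ is continuous. Suppose that $e^{Y_n}k_n$ tends to the identity on $X$. Then $Y_n\to0$ and $Y_{k_nx}\to Y_x$ for each unit isotropic $x$, so $\dist(k_nx,x\K)\to0$. Isotropic vectors span $\HH$, so a subsequence of $(k_n)$ converges strongly, and its limit is in $Z$ by Lemma~\ref{scalar}. Thus $G/Z$ embeds topologically. Being Polish, it is closed. In type (I), its index is at most $2$ by \cite[Theorem 3.3]{Duc19}. In the other types $G$ is connected, and it remains to bound the index and prove the last assertion.

Let $\alpha$ be the differential of an isometry fixing $o$. It is an orthogonal map of $\pp$ preserving the curvature tensor. So it conjugates $\ad(Y)^2$ to $\ad(\alpha Y)^2$ and preserves commutation. On $\pp$, the eigenvalue $1$ of $\ad(Y_x)^2$ has infinite multiplicity. Hence infinitely many pairs of eigenvalues of $\alpha Y_x$, counted with multiplicity, differ by $1$. Since $\alpha Y_x$ is compact, it has $1$ or $-1$ as an eigenvalue. As $\|\alpha Y_x\|_2=\|Y_x\|_2$, we get $\alpha Y_x=\pm Y_{x'}$ for some $x'$. In type (III) the sign can be taken to be $+$, since $-Y_{x'}=Y_{Jx'}$. In type (II) it is independent of $x$, by connectedness of the sphere. Therefore $\alpha(\sum y_iY_{x_i})=\pm\sum y_iY_{x_i'}$ where $(x'_i)$ is again a frame, and $\alpha$ preserves the operator norm.

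We pass to the subgroup, of index at most $2$, where the sign is $+$. Let $V_n$ be the span of $\xi_i,J\xi_i$ for $i\le n$, and $\pp_n=\{Y\in\pp;\ Y|_{V_n^\perp}=0\}$. By Lemma~\ref{witt}, some $\Ad(k)\alpha$ with $k\in K$ fixes $Y_{\xi_1},\dots,Y_{\xi_n}$. It then preserves $\{Y\in\pp;\ Y|_{V_n}=0\}$, which is the set of elements commuting with and orthogonal to these $n$ operators. So it preserves the commutant of this set, which is $\pp_n$ by Lemma~\ref{scalar} applied in $V_n^\perp$.

For large $n$, the space $\exp(\pp_n)o$ is the symmetric space of a simple classical Lie group, multiplied by a line in type (II). Outer automorphism groups of simple real Lie algebras have bounded order. Hence the elements of $K$ preserving $V_n$ induce a subgroup of index at most $C$ in the isotropy group of this space, with $C$ independent of $n$. Given $\alpha_0,\dots,\alpha_C$, there are thus $i\ne j$ such that, for infinitely many $n$, $\alpha_i=\Ad(k_n)\alpha_j$ on $\pp_n$ for some $k_n\in K$. As $\bigcup\pp_n$ is dense, $\Ad(k_n)\to\alpha_i\alpha_j^{-1}$ pointwise. So $\alpha_i\alpha_j^{-1}$ comes from the closed subgroup $G/Z$, whose index is consequently at most $2C$.
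\end{proof}

\section{Automatic continuity}

\begin{lem}\label{pettis}
Let $\pi\colon\Gamma\to H$ be a homomorphism from a Polish group to a separable group. Let $\rho_i\colon A_i\to\Gamma$ be countably many continuous homomorphisms from Polish groups such that each $\pi\rho_i$ is continuous. Let $\rho\colon A\to\Gamma$ be a continuous homomorphism from a Polish group, with image in the subgroup generated by the $\rho_i(A_i)$ and a countable set. Then $\pi\rho$ is continuous.
\end{lem}

\begin{proof}
Adding copies of $\mathbb Z$ to the $A_i$, we may forget the countable set. Let $O\subset H$ be an open identity neighborhood. The tuples in $A_{i_1}\times\dots\times A_{i_n}$ whose product in $\Gamma$ lies in $\pi^{-1}(O)$ form an open set. The union of the images in $\Gamma$ of these countably many sets is analytic, and its preimage under $\rho$ is $W=(\pi\rho)^{-1}(O)$. So $W$ is analytic and has the Baire property \cite[21.6]{Kec95}. As $H$ is separable, countably many translates of $W$ cover $A$, so $W$ is not meager. By Pettis' theorem \cite[9.9]{Kec95}, $W^{-1}W\subset(\pi\rho)^{-1}(O^{-1}O)$ is an identity neighborhood.
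\end{proof}

\begin{lem}\label{sp}
The group $\Sp(\infty)$ has automatic continuity.
\end{lem}

\begin{proof}
Write a bounded skew-adjoint operator on $\ell^2(\mathbb H)$ as $A=A_0+A_1i+A_2j+A_3k$ with real matrices $A_m$. By the inverse function theorem, the image of $A\mapsto e^{A_0+A_1i}e^{A_2j}e^{A_3k}$ contains a norm neighborhood of $1$ in $\Sp(\infty)$. This group is norm connected, so it is generated by three copies of $\UU(\infty)$. Apply Tsankov's theorem and Lemma~\ref{pettis}.
\end{proof}

The trees used below are a variant of the expression of Hilbert--Schmidt operators as sums of commutators \cite{PT71}.

\begin{proof}[Proof of Theorem~\ref{auto}]
By Proposition~\ref{isom}, it is enough to treat $G$. Let $\pi\colon G\to H$ be a homomorphism to a separable group. It is continuous on $K_-$ in type (I), and on $K$ otherwise, by Tsankov's theorem and Lemmas~\ref{witt} and~\ref{sp}.

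In type (I), take $V\supset\K^p$ of dimension $2p+1$. The Cartan decomposition gives $G=K_-G_VK_-$. The pairs $(x,y)\in V^2$ spanning a negative definite plane form a non-empty open set, so the corresponding $x\wedge y$ span $\mathfrak g_V$. By Witt's theorem, each of them is conjugate into the Lie algebra of $K_-\cap G_V$. So finitely many conjugates of $K_-\cap G_V$ generate an open subgroup of $G_V$. Thus $G$ is generated by $K_-$ and a finite set, and Lemma~\ref{pettis} applies.

In infinite rank, define $D\colon\ell^2\to G$ by $D(y)=\exp\sum y_iY_{\xi_i}$. Splitting a frame into two halves and using Lemma~\ref{witt}, we see that $K$ and $D(\ell^2)$ generate $G$. So it suffices to show that $\pi D$ is continuous. For this, it suffices to treat $\ell^2(I)$ for an infinite set of indices $I$ with infinite complement.

Let $a_t=\mathrm{diag}(e^t,e^{-t})$ with $t\geq0$. As $u$ runs through $\SO(2)$, the norm $\|a_tua_t\|$ takes all values in $[1,e^{2t}]$. Hence $a_s\in\SO(2)a_t\SO(2)a_t\SO(2)$ for $|s|\le t$. Now let $\mathcal M$ be a matching, that is, a set of disjoint pairs $(i,i')$ of indices. For $t\in\ell^2(\mathcal M)$, put $\partial t=\sum t_{(i,i')}(\delta_i-\delta_{i'})$. A real matrix $m$ acts on the $\xi_i$, and on the $J\xi_i$ by its inverse transpose. Working in all pairs simultaneously, we get
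\begin{equation}\label{match}
D(\partial s)\in K\,D(\partial t)\,K\,D(\partial t)\,K\qquad\text{if }|s|\le t\text{ coordinatewise}.
\end{equation}

Arrange all indices in a forest of infinite binary trees with root set $I$, oriented away from the roots. For $y\in\ell^2(I)$, give the weight $2^{-l}y_i$ to the $2^l$ edges of generation $l\geq1$ in the tree rooted at $i$. These weights are square summable. Split the edges into four matchings, according to the parity of $l$ and to left or right. This gives four weight functions with $y=\partial y^{(1)}+\dots+\partial y^{(4)}$.

Let $z\in\ell^2(I)$ be positive. By \eqref{match}, the homomorphism $c_0(I)\to G$, $v\mapsto D(vz)$, maps the unit ball, hence everything, into the group generated by $K$ and the four elements $D(\partial z^{(m)})$. Its composition with $\pi$ is continuous by Lemma~\ref{pettis}. Finally, any null sequence in $\ell^2(I)$ has a subsequence $(y^n)$ with $\sum n\|y^n\|<\infty$. Choose $z$ such that $\sum_nn|y^n_i|=o(z_i)$. Then $y^n/z\to0$ in $c_0(I)$, so $\pi D(y^n)\to1$.
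\end{proof}

\section{Extreme amenability and fixed points}

The groups $\OO(\infty)$, $\UU(\infty)$ and $\Sp(\infty)$ are extremely amenable by the theorem of Gromov and Milman \cite{GM83}, applied to the L\'evy families $\SO(n)$, $\mathrm{SU}(n)$ and $\Sp(n)$. So $K_-$ is extremely amenable in type (I), and $K$ is in infinite rank. We shall use the following remark: if $g_t\to g$ and $g_t$ fixes a point $\omega_t$ of a flow, then $g$ fixes every cluster point of $(\omega_t)$.

\subsection{Horospherical subgroups in finite rank}
In type (I), fix a linear isometry $z_0\colon\K^p\to\HH_-$ and set $\phi=\binom1{z_0}$, $\phi'=\binom1{-z_0}$. Then $\phi^*J\phi=\phi'^*J\phi'=0$ and $\phi^*J\phi'=2$. We embed $L$ in $G$ by $l\mapsto\hat l$, where $\hat l\phi=\phi l$, $\hat l\phi'=\phi'(l^*)^{-1}$, and $\hat l$ is trivial on the orthogonal complement of the two ranges. Let $a_t$ be the image of the scalar $e^t$. The group $R=\{g\in G;\ g\phi=\phi\}$ is normalized by $L$.

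\begin{prop}\label{Rfix}
Every $G$-flow $\Omega$ has an $R$-fixed point. So the set $\Omega^R$ of such points is an $L$-flow.
\end{prop}

\begin{proof}
For a Hermitian $p\times p$ matrix $\gamma$, put $\psi_\gamma=\phi+\phi'\gamma$, so that $\psi_\gamma^*J\psi_\gamma=4\gamma$. The stabilizer of $\psi_1$ is $K_-$, and $a_t\psi_1=e^t\psi_{e^{-2t}}$. Let $\omega$ be fixed by $K_-$. Then $a_t\omega$ is fixed by the stabilizer of $\psi_{e^{-2t}}$.

Let $g\in R$, and let $V\supset\K^p$ be a finite dimensional space containing the ranges of $\phi,\phi',g\phi'$. The map $\psi\mapsto\psi^*J\psi$, from $\mathrm{Hom}(\K^p,V)$ to Hermitian matrices, is a submersion at $\phi$. By Witt's theorem, its zero fiber coincides near $\phi$ with the orbit $G_V\phi$. Hence $(u,\gamma)\mapsto u\psi_\gamma$, with $u\in G_V$, is a submersion at $(1,0)$. As $t\to\infty$, we have $g\psi_{e^{-2t}}\to\phi$, so $g\psi_{e^{-2t}}=u_t\psi_{\gamma_t}$ with $u_t\to1$. Computing $\psi^*J\psi$ on both sides gives $\gamma_t=e^{-2t}$. Thus $u_t^{-1}g$ fixes $a_t\omega$, and $g$ fixes every cluster point of $(a_t\omega)$.
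\end{proof}

\subsection{Absolutely continuous homeomorphisms}
The Polish group topology of $\AC$, due to Solecki \cite{Sol99}, is given by the right-invariant metric $\|g'-h'\|_1$. We reduce Theorem~\ref{ac} to the stabilization of a uniformly continuous function on a finite block sequence. Such stabilization results are known in Banach space theory \cite{ORS93}, where they stem from Krivine's theorem \cite{Kri76}. We give a direct proof of the case we need.

\begin{proof}[Proof of Theorem~\ref{ac}]
Let $\Omega$ be a flow, $\omega\in\Omega$, and let $\psi$ be a continuous map from $\Omega$ to a Euclidean space. The function $f(g')=\psi(g\omega)$ is bounded and uniformly continuous for the $L^1$-norm. So it extends to all probability densities on $[0,1]$.

For a probability vector $\lambda=(\lambda_1,\dots,\lambda_n)$ with positive rational entries, let $h_\lambda\in\AC$ have slope $n\lambda_i$ on $[\frac{i-1}n,\frac in]$. These maps are dense and include the identity, and finitely many of them can be written with the same $n$. Fix a finite set $\mathcal F$ of such vectors. By compactness of $\Omega$, it suffices to find $g$ such that the values $f((h_\lambda g)')$, $\lambda\in\mathcal F$, are as close to each other as we wish.

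If $u_1,\dots,u_n$ are densities that are positive exactly on the successive intervals of a partition, and $g'=\frac1n\sum u_i$, then $(h_\lambda g)'=\sum\lambda_iu_i$. By approximation, it is enough to prove the following for each $\eps>0$.
\begin{itemize}
\item[$(*)$] There are densities $u_1,\dots,u_n$, with supports ordered from left to right, such that $\{f(\sum\lambda_iu_i);\ \lambda\in\mathcal F\}$ has diameter at most $3\eps$.
\end{itemize}
Choose $\delta>0$ such that $\|u-v\|_1\le\delta$ implies $|f(u)-f(v)|\le\eps$. For $\lambda\in\mathcal F$, put $b_i=\sum_{j<i}\lambda_j$ and $\phi_i(t)=b_i+\lambda_it$. We first construct a finitely supported probability measure $w$ on $(0,1)$ such that
\begin{equation}\label{folner}
\|w_\lambda-w\|_{\ell^1}\le\delta\quad\text{for all }\lambda\in\mathcal F,\qquad\text{where }w_\lambda=\textstyle\sum_i\lambda_i(\phi_i)_*w.
\end{equation}
Let $\kappa\geq2$ be a common multiple of the numerators and denominators of all the $\lambda_i$. For an integer $q$ with the same prime factors as $\kappa$, let $\mu_q$ be the uniform probability on the reduced fractions $a/q\in(0,1)$. The number of these fractions is proportional to $q$. If $\kappa^3$ divides $q$, then $q'=q/\lambda_i$ is an integer with the same prime factors, $b_iq'$ is a multiple of $\kappa$, and $\phi_i(a/q)=(a+b_iq')/q'$. Therefore $\lambda_i(\phi_i)_*\mu_q$ is the restriction of $\mu_{q'}$ to $(b_i,b_i+\lambda_i)$. Moreover $\mu_q$ does not charge the points $b_i$. Let
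$$\mathcal Q=\Big\{\kappa^3\prod_{\ell\mid\kappa,\ \ell\text{ prime}}\ell^{m_\ell};\ 0\le m_\ell<m\Big\},\qquad w=\frac1{|\mathcal Q|}\sum_{q\in\mathcal Q}\mu_q.$$
Then $\|w_\lambda-w\|_{\ell^1}\le\sum_i|\mathcal Q\,\triangle\,\lambda_i^{-1}\mathcal Q|/|\mathcal Q|$, which gives \eqref{folner} for large $m$.

Let $\chi_1,\chi_2,\dots$ be densities on disjoint intervals ordered from left to right. For a finitely supported probability $v$ and a strictly increasing map $\iota\colon\supp v\to\mathbb N$, put $v^\iota=\sum_sv(s)\chi_{\iota(s)}$. By Ramsey's theorem, after passing to a subsequence of $(\chi_j)$, the set of all values $f(w^\iota)$ has diameter at most $\eps$. Choose increasing maps $\iota_1,\dots,\iota_n$ on $\supp w$ with successive ranges, all made of positive multiples of $|\supp w|+1$. Set $u_i=w^{\iota_i}$. Then $\sum\lambda_iu_i=w_\lambda^\iota$, where $\iota(\phi_i(s))=\iota_i(s)$. The gaps in the range allow us to extend $\iota$ to an increasing map on $\supp w_\lambda\cup\supp w$. By \eqref{folner}, $\|w_\lambda^\iota-w^\iota\|_1\le\delta$, and $(*)$ follows.
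\end{proof}

\subsection{The stabilizer of a continuous flag}\label{flag}
Assume that the rank is infinite. The subgroup $P$ is closed. Indeed, if $g_n\to g$ and $g_n\HH_t=\HH_{t_n}$ with $t_n\to s$, then $g\HH_t=\HH_s$, and the same applies to inverses.

Let $\mathcal V$ be the algebra of Hilbert--Schmidt operators preserving every $\HH_t$, that is, with kernel supported on $\{s<t\}$. These Volterra operators are quasi-nilpotent, so $1+\mathcal V$ is a group and $\exp\colon\mathcal V\to1+\mathcal V$ is bijective. In type (III), $J\HH_t=\HH_{-t}^\perp$, so $\theta$ preserves $1+\mathcal V$. Hence $N=G\cap(1+\mathcal V)$ is equal to $\exp\mathfrak n$, where $\mathfrak n=\{W\in\mathcal V;\ W^*J=-JW\}$. The next lemma is a form of the Gohberg--Krein factorization \cite{GK70}.

\begin{lem}\label{iwasawa}
For $Y\in\pp$, one has $e^Y=kb$ with $k\in K$, $b\in N$ and $\|b-1\|_2\le2e^{5\|Y\|}\|Y\|_2$. In particular $G=KN$.
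\end{lem}

\begin{proof}
Let $\mathcal T$ be the orthogonal projection from Hilbert--Schmidt operators onto $\mathcal V$. For self-adjoint $A$, we have $\mathcal TA+(\mathcal TA)^*=A$. In $1+\mathcal V$, solve
$$\dot b_s=\mathcal T\big((b_s^*)^{-1}\,2Ye^{2sY}\,b_s^{-1}\big)\,b_s,\qquad b_0=1.$$
The derivative of $b_s^*b_s$ is $2Ye^{2sY}$, so $b_s^*b_s=e^{2sY}$. For $s\le1$, this gives $\|b_s^{\pm1}\|\le e^{\|Y\|}$ and $\|\dot b_s\|_2\le2e^{5\|Y\|}\|Y\|_2$. Thus the solution exists up to $s=1$. Put $b=b_1$; then $k=e^Yb^{-1}$ is unitary. Such a factorization is unique, because $\mathcal V\cap\mathcal V^*=0$ shows that $1$ is the only unitary in $1+\mathcal V$. In type (III), it follows that $\theta$ fixes $k$ and $b$.
\end{proof}

We identify $\AC$ with the analogous group on $[-1,1]$ in type (II), and with its subgroup of odd maps in type (III). The formula $\rho(h)f=\sqrt{(h^{-1})'}\,f\circ h^{-1}$ defines a continuous homomorphism $\rho\colon\AC\to K$. Let $T\le K$ be the group of left multiplications by functions $m$ of modulus one, with $m(-t)=\varsigma(m(t))$ in type (III).

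If $k\in K\cap P$, then $k\HH_t=\HH_{h(t)}$ for an increasing homeomorphism $h$, which is odd in type (III). For intervals, and hence for all Borel sets $A$, the multiplications by indicator functions satisfy
\begin{equation}\label{borel}
k\,1_A\,k^{-1}=1_{h(A)}.
\end{equation}
So $h^{\pm1}$ preserve null sets, $h\in\AC$, and $\rho(h)^{-1}k\in T$. By Lemma~\ref{iwasawa}, $P=\rho(\AC)\,TN$, and $TN$ is a normal subgroup of $P$.

At \emph{level} $n\geq1$, we cut $[-1,1]$ into $d=2^n$ equal intervals. We denote their normalized indicator functions by $e_1,\dots,e_d$, from left to right. In type (III), $Je_i=\pm e_{d+1-i}$.

\begin{prop}\label{Pfix}
Every $G$-flow $\Omega$ has a $P$-fixed point.
\end{prop}

\begin{proof}
Let $\omega$ be fixed by $K$. At level $n$, put $D=\sum(d+1-2i)e_ie_i^*\in\pp$, and let $\omega_n$ be a cluster point of $e^{sD}\omega$ as $s\to\infty$. The step functions of level $n$ in $T$ commute with $D$, so they fix $\omega_n$.

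Let $\mathfrak n_n$ consist of the elements of $\mathfrak n$ of the form $\sum_{i<j}e_iw_{ij}e_j^*$. It is spanned by elements $W$ with $[D,W]=cW$ for some $c>0$. For such $W$, the operator $W-W^*$ generates a one-parameter subgroup of $K$, and
$$e^{sD}\exp\big(e^{-cs}(W-W^*)\big)e^{-sD}=\exp(W-e^{-2cs}W^*)\longrightarrow\exp W.$$
So $\exp W$ fixes $\omega_n$. By the Lie product formula, all of $\exp\mathfrak n_n$ does.

The spaces $\mathfrak n_n$ increase. Their union is dense in $\mathfrak n$, since $W\in\mathfrak n$ is the limit of $\sum_{i<j}e_ie_i^*We_je_j^*\in\mathfrak n_n$. Step functions are dense in $T$. Hence any cluster point of $(\omega_n)$ is fixed by $TN$. The set of $TN$-fixed points is therefore an $\AC$-flow, and Theorem~\ref{ac} concludes.
\end{proof}

\section{The universal flows in finite rank}

In this section $G$ has type (I). For $z\in\B$, the form $\langle x,Jx\rangle$ is non-negative on the range of the injective map $g\binom1z$. So the first component of this map is invertible, and \eqref{cocycle} makes sense. If $g_n\to g$, then $g_n^*=Jg_n^{-1}J\to g^*$ strongly. Hence $g_n\binom1{z_n}\to g\binom1z$ weakly whenever $z_n\to z$. Thus the action and the cocycle are continuous, and each $S(M)$ is a $G$-flow.

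The set $\Sigma\subset\B$ of linear isometries corresponds to totally isotropic ranges. It is $G$-invariant, it equals $K_-z_0$, and it is weakly dense. Note that $c(k,z)=1$ for $k\in K_-$, that $\hat lz_0=z_0$ and that $c(\hat l,z_0)=l$.

\begin{lem}\label{susp}
For $\mu\in\Prob(S(M))$, the closure of $G\mu$ contains a measure supported on $\{z_0\}\times M$. If $M$ is minimal, proximal or strongly proximal, then so is $S(M)$.
\end{lem}

\begin{proof}
Let $k_n\in K_-$ tend weakly to $0$ on $\HH_-$. Then $k_nz\to0$ for all $z\in\B$, so $k_n\nu\to\delta_0$ for all $\nu\in\Prob(\B)$. Moreover $a_t0=\tanh(t)z_0\to z_0$. The first assertion follows by compactness. Since $L$ acts on $\{z_0\}\times M$ as it does on $M$, both proximality assertions follow. If $M$ is minimal, any subflow meets $\{z_0\}\times M$, hence contains it, hence contains the dense set $\Sigma\times M$.
\end{proof}

For spheres, the next lemma goes back to Stojanov \cite{Sto84}.

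\begin{lem}\label{stiefel}
For every identity neighborhood $U\subset K_-$, there are a finite dimensional $F\subset\HH_-$ and $\delta>0$ such that $z'\in Uz$ whenever $z,z'\in\Sigma$ and $\|\pr_F(z-z')\|\le\delta$.
\end{lem}

\begin{proof}
We may assume $U=\{u;\ \|(u-1)|_F\|<\eps\}$. Define $A,A'\colon F\oplus\K^p\to\HH_-$ to be the inclusion on $F$, and $z$, respectively $z'$, on $\K^p$. Then $\|A^*A-A'^*A'\|\le\delta$, so $\big\||A|-|A'|\big\|\le\sqrt\delta$. Write $A=v|A|$ and $A'=v'|A'|$ with isometries $v,v'$, and pick $u_1\in K_-$ with $u_1v=v'$. Then $\|(u_1-1)|_F\|$ and $\|u_1z-z'\|$ are at most $\sqrt\delta$. The ranges of $u_1z$ and $z'$ lie in a space of dimension $2p$, whose compact unitary group is transitive on isometric embeddings of $\K^p$. So $u_2u_1z=z'$ for some $u_2\in K_-$, with $\|u_2-1\|\to0$ uniformly as $\delta\to0$. For small $\delta$, we get $u_2u_1\in U$.
\end{proof}

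\begin{prop}\label{recip}
For every $G$-flow $\Omega$, there is a continuous $G$-map $\Phi\colon S(\Omega^R)\to\Omega$ with $\Phi(z_0,\omega)=\omega$. If $\Omega$ is proximal or strongly proximal, then so is the $L$-flow $\Omega^R$.
\end{prop}

\begin{proof}
The stabilizer of $z_0$ in $K_-$ lies in $R$, so we can set $\Phi(kz_0,\omega)=k\omega$ for $k\in K_-$. Elements near the identity move all points of the compact space $\Omega$ uniformly little. By Lemma~\ref{stiefel}, the map $z\mapsto\Phi(z,\cdot)$ is therefore uniformly continuous from $\Sigma\subset\B$ to the complete uniform space $C(\Omega^R,\Omega)$. So $\Phi$ extends continuously to $\B\times\Omega^R$.

Let $g\in G$, $z=kz_0$, $gz=k'z_0$ with $k,k'\in K_-$, and $l=c(g,z)$. Then $k'^{-1}gk\phi=\phi l$, that is, $k'^{-1}gk\in\hat lR$. Hence $g\Phi(z,\omega)=k'\hat l\omega=\Phi(gz,l\omega)$. By density, $\Phi$ is equivariant.

Let $\mu\in\Prob(\Omega^R)$ be such that $\overline{G\mu}$ contains a Dirac mass, and put $M=\overline{L\mu}$. The first part, applied to the flow $\Prob(\Omega)$, gives a $G$-map $S(M)\to\Prob(\Omega)$ whose image contains $\overline{G\mu}$. The preimage of the set of Dirac masses is a subflow. It meets $\{z_0\}\times M$ by Lemma~\ref{susp}, so $M$ contains a Dirac mass. This proves both proximality assertions.
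\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $M$ be $M(L)$, $\Pi(L)$ or $\Pi_s(L)$. By Lemma~\ref{susp}, $S(M)$ belongs to the corresponding class of $G$-flows. Let $\Omega$ be another flow in this class. By Propositions~\ref{Rfix} and~\ref{recip}, a minimal $L$-subflow of $\Omega^R$ is a factor of $M$. We obtain a $G$-map $S(M)\to S(\Omega^R)\to\Omega$, so $S(M)$ is universal. It is classical that $\Pi_s(L)=\Flag(\K^p)$ \cite{Gla76}.
\end{proof}

The use of a lattice in the next proof follows an idea of Glasner \cite{Gla83}.

\begin{prop}\label{notprox}
In finite rank $p$, one has $\Pi(G)=\Pi_s(G)$ if and only if $p=1$.
\end{prop}

\begin{proof}
The center of a group acts trivially on its minimal proximal flows, and a compact group has no non-trivial proximal flow. So $\Pi(L)$ is a point if $p=1$.

Let $p\geq2$ and let $H$ be $\GL_2(\K)$ modulo its center, so that $H^\circ\simeq\SO(1,n)^\circ$ with $n=2,3$ or $5$. There is a non-arithmetic cocompact lattice meeting every component of $H$: take a suitable triangle reflection group if $n=2$, and use \cite{GPS88} otherwise. By Margulis' commensurator theorem \cite{Mar91}, its commensurator $\Gamma$ contains it with finite index. So $\Gamma$ is a cocompact lattice equal to its own commensurator. The diagonal is a maximal connected subgroup of $H^\circ\times H^\circ$ and is generated by unipotents. By Ratner's theorem \cite{Rat91}, its orbits in $(H/\Gamma)^2$ are closed or dense. If the orbit of $(\Gamma,g\Gamma)$ is closed, then $g$ commensurates $\Gamma$, so $g\in\Gamma$. Hence $H/\Gamma$ is proximal.

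The stabilizer $L'$ of $\K^2$ in $L$ maps onto $H$. Let $M=L\times_{L'}H/\Gamma$. This flow is transitive, and it is proximal because the Grassmannian $L/L'$ and the fiber are. The upper triangular group preserves no plane but $\K^2$, and its image in $H$ is not discrete. So it has no fixed point in $M$. Thus $M$ is not a factor of $\Flag(\K^p)$ and is not strongly proximal. The flow $S(M)$ is minimal and proximal by Lemma~\ref{susp}. Since $\{z_0\}\times M\subset S(M)^R$, it is not strongly proximal, by Proposition~\ref{recip}.
\end{proof}

\section{The universal flows in infinite rank}

We keep the notation of \S\ref{flag}. At level $n$, put $(r,t_*)=(d,1)$ in type (II) and $(r,t_*)=(d/2,0)$ in type (III). Then $(e_1,\dots,e_r)$ is a frame. We first give a criterion for a flag to be close to the standard one.

\begin{lem}\label{close}
For every identity neighborhood $U\subset G$, there are a level $n$ and $\delta>0$ with the following property. If $g\in G$ and $t_1,\dots,t_r\le t_*$ satisfy
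$$\dist(e_i,g\HH_{t_j})\le\delta\quad(i\le j\le r),\qquad\|\pr_{g\HH_{t_j}}e_i\|\le\delta\quad(j<i\le r),$$
then $g\in UP$.
\end{lem}

\begin{proof}
Choose $n$ and $\delta<1/2$ such that $U$ contains every element of $K$ moving each of $e_1,\dots,e_r$ by at most $4\delta$. By Lemma~\ref{iwasawa}, we may assume $g\in K$. Replace $t_r$ by $t_*$ and put $t_0=-1$. The function $g^{-1}e_i$ has norm at most $\delta$ on $[-1,t_{i-1}]$ and on $[t_i,1]$. So $t_{i-1}<t_i$, and $g^{-1}e_i$ is within $4\delta$ of a unit vector $f_i$ that is non-zero exactly on $[t_{i-1},t_i]$. Define $h\in\AC$ and $m\in T$ by $(h^{-1})'=\frac2d|f_i|^2$ and $m=f_i/|f_i|$ on $[t_{i-1},t_i]$. Then $m\rho(h)e_i=f_i$, so $gm\rho(h)\in U$.
\end{proof}

Next, a random element of $K$ makes any projection look like a scalar on these vectors. For $n'>n$, let $(e'_l)$ be the vectors of level $n'$, and put $s=2^{n'-n}$ and $\tau(A)=2^{-n'}\sum_l\langle e_l',Ae'_l\rangle$.

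\begin{lem}\label{random}
There is a random element $k\in K$, taking finitely many values, such that for every operator $0\le A\le1$ and all $i,i'\le r$,
$$\mathbb E\,\big|\langle ke_i,Ake_{i'}\rangle-\tau(A)\delta_{ii'}\big|^2\le3/s.$$
In type (III), the same holds with $Je_i,Je_{i'}$ in place of $e_i,e_{i'}$.
\end{lem}

\begin{proof}
Choose independently and uniformly a permutation $\pi$ of $\{1,\dots,rs\}$, signs $\eps_l$ and, in type (III), exponents $\eta_l\in\{0,1\}$. Put $v_l=J^{\eta_l}e'_{\pi(l)}$, and take $k\in K$ with $ke'_l=\eps_lv_l$ for $l\le rs$. If $I_i$ is the $i$-th block of $s$ indices, then
$$\langle ke_i,Ake_{i'}\rangle=\frac1s\sum_{l\in I_i,\ l'\in I_{i'}}\eps_l\eps_{l'}\langle v_l,Av_{l'}\rangle.$$
Conditionally on the $v_l$, the part with $l\neq l'$ has mean zero and second moment at most $2s^{-2}\sum|\langle v_l,Av_{l'}\rangle|^2\le2/s$. The part with $l=l'$ occurs only if $i=i'$. It is the average of $s$ variables with values in $[0,1]$ and mean $\tau(A)$. They are non-positively correlated, since we sample without replacement. So this part has variance at most $1/s$. For the last assertion, use $J^{-1}AJ$, which has the same value of $\tau$.
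\end{proof}

\begin{prop}\label{contract}
For every identity neighborhood $U\subset G$ and $\eps>0$, there is a finitely supported probability measure $\nu$ on $G$ such that $\nu\{h;\ hg\in UP\}\geq1-\eps$ for all $g\in G$.
\end{prop}

\begin{proof}
Take $n,\delta$ from Lemma~\ref{close}, and let $F$ be the span of $e_1,\dots,e_r$. Fix $\lambda\geq\max(2,3/\delta)$ and set
$$\lambda_i=\lambda^{2(r-i)+2},\qquad c_j=\lambda^{2(j-r)-1},\qquad a=\exp\sum_{i\le r}(\log\lambda_i)Y_{e_i}.$$
Then $c_j\le1/2$, $c_j\lambda_i\geq\lambda$ for $i\le j$, and $c_j\lambda_i\le1/\lambda$ for $i>j$.

Let $g\in G$. By Lemma~\ref{iwasawa}, the function $t\mapsto\tau(\pr_{g\HH_t})$ is continuous. It vanishes at $-1$. At $t_*$, it equals $1$ in type (II), and $1/2$ in type (III) because $J$ maps $g\HH_0$ to its orthogonal complement. So there are $t_j\le t_*$ with $\tau(\pr_{g\HH_{t_j}})=c_j^2$. Put $V_j=k^{-1}g\HH_{t_j}$, with $k$ as in Lemma~\ref{random}. By Chebyshev's inequality, if $n'$ is large enough, independently of $g$, the following holds with probability at least $1-\eps$: for all $j\le r$, the compressions of $\pr_{V_j}$ to $F$ and to $JF$ are within $c_j^2/\lambda_1$ of the scalar $c_j^2$ in norm. Assume this. In particular $\|\pr_F\pr_{V_j}\|$ and $\|\pr_{JF}\pr_{V_j}\|$ are at most $\sqrt2c_j$.

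Let $i\le j$ and $v=c_j^{-2}\pr_{V_j}e_i$. Then $\|\pr_Fv-e_i\|\le1/\lambda_1$ and $\|v\|\le\sqrt2/c_j$. Since $a$ has norm $\lambda_1$ on $F$ and norm $1$ on $F^\perp$,
$$\dist(e_i,aV_j)\le\|\lambda_i^{-1}av-e_i\|\le\frac1{\lambda_i}+\frac{\sqrt2}{c_j\lambda_i}\le\frac3\lambda\le\delta.$$
Let $i>j$ and $v\in V_j$. Since $a$ contracts only $JF$, we have $\|av\|^2\geq\|v\|^2-\|\pr_{JF}v\|^2\geq\|v\|^2/2$. Hence
$$|\langle e_i,av\rangle|=\lambda_i|\langle e_i,v\rangle|\le\sqrt2c_j\lambda_i\|v\|\le\frac2\lambda\|av\|,$$
and $\|\pr_{aV_j}e_i\|\le\delta$. By Lemma~\ref{close}, $ak^{-1}g\in UP$. So the law $\nu$ of $ak^{-1}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $\omega_0$ be the base point of $\Omega=\Sam(G/P)$, and let $O$ be a closed neighborhood of it. Choose $U$ with $U\omega_0\subset O$, and $\nu$ as in Proposition~\ref{contract}. The set of $\omega$ such that $\nu\{h;\ h\omega\in O\}\geq1-\eps$ is closed and contains $G/P$, so it is $\Omega$. Integrating against any $\mu\in\Prob(\Omega)$, we find $h$ with $(h\mu)(O)\geq1-\eps$. Thus $\delta_{\omega_0}\in\overline{G\mu}$. As $G\omega_0$ is dense, $\Omega$ is minimal and strongly proximal. By Proposition~\ref{Pfix}, it maps to every $G$-flow. So it is universal in each of the three classes. The orbit $G/P$ is a dense Polish subspace, hence a dense $G_\delta$.

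The closure in $\Omega$ of an infinite uniformly discrete subset of $G/P$ contains a copy of $\beta\mathbb N$. So it remains to find such a subset. For $n\geq1$, cut $[0,1]$ into $16^n$ equal intervals. Let $f_n^+$ and $f_n^-$ be the normalized indicator functions of the unions of the even and of the odd ones. For every interval $I$,
\begin{equation}\label{osc}
\big|\,\|1_If_n^+\|^2-\|1_If_n^-\|^2\big|\le2\cdot16^{-n}.
\end{equation}
By Lemma~\ref{witt}, there is $k_n\in K$ with $k_nf_n^\pm=f_1^\pm$. By Lemma~\ref{iwasawa}, there is $\eta>0$ such that $\|Y\|_2<\eta$ implies $e^Y\in wN$ for some $w\in K$ with $\|w-1\|<1/20$. Let $U$ be the set of $ue^Y$ where $\|Y\|_2<\eta$ and $u\in K$ moves $f_1^\pm$ by less than $1/20$.

Suppose that $k_n\in ue^Yk_mP$ with $ue^Y\in U$ and $n>m$. Applying the above to $k_m^{-1}Yk_m$, we get $w$ such that $q=w^{-1}k_m^{-1}u^{-1}k_n\in K\cap P$, and then $\|qf_n^\pm-f_m^\pm\|<1/10$. Apply \eqref{borel} to $q^{-1}$ and to the support of $f_m^+$. This gives a union $A$ of $16^m/2$ intervals with $\|1_Af_n^+\|\geq9/10$ and $\|1_Af_n^-\|\le1/10$. By \eqref{osc}, $4/5\le16^{m-n}$, which is absurd. So $\{k_nP\}$ is infinite and uniformly discrete.
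\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
Since $Z$ is compact and central, $M(G/Z)=M(G)/Z$, and $Z$ acts trivially on minimal proximal flows. The flow induced from $M(G/Z)$ to $\Isom(X)$ is compact by Proposition~\ref{isom}. It is minimal and maps to every $\Isom(X)$-flow, so it is universal.

For the other two flows we argue as in \cite[II.4]{Gla76}, using that there is at most one equivariant map from a minimal flow to a proximal one. Each automorphism of $G/Z$ is implemented by a unique homeomorphism of $\Pi(G)$, so the action extends to $\Isom(X)$. Conversely, let $\Omega$ be a minimal proximal $\Isom(X)$-flow. It is proximal under the finite index subgroup $G/Z$. So it has a unique minimal $G$-subflow, which is $\Omega$ by normality. The $G$-map $\Pi(G)\to\Omega$ is unique, hence $\Isom(X)$-equivariant. The same argument applies to $\Pi_s$. The last two assertions follow from Theorems~\ref{finite} and~\ref{infinite} and Proposition~\ref{notprox}.
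\end{proof}

\section{Minimality of the group topologies}

\subsection{Finite rank}
As in \cite{Sto84,Duc23}, we use a compactification without proper factors. Let $\Lambda$ be the set of lines on which $\langle x,Jx\rangle\geq0$. We topologize it as the quotient by unit scalars of the weakly compact set
$$\{(x_+,x_-)\in\K^p\oplus\HH_-;\ \|x_+\|=1,\ \|x_-\|\le1\}.$$
It is a $G$-flow, for the same reason as $\B$. It has two orbits, the positive lines and the isotropic lines, and both are dense.

\begin{lem}\label{prime}
A closed $G$-invariant equivalence relation on $\Lambda$ is equality or has a single class.
\end{lem}

\begin{proof}
Let $C$ be a class containing two lines $\eta\ne\eta'$. It is invariant under both stabilizers. Let $V\supset\K^p+\eta+\eta'$ have finite dimension at least $p+3$, and let $\mathfrak h$ be the Lie algebra of the stabilizer of $C$ in $G_V$. Pick a unit vector $w\in V\cap\HH_-$ orthogonal to $\eta$ and $\eta'$. If $x\in V$ is $J$-orthogonal to $\eta$, then $w\wedge x$ kills $\eta$, so it lies in $\mathfrak h$. The same holds for $\eta'$. These two hyperplanes span $V$, so $w\wedge V\subset\mathfrak h$. For $x,y\in V$ orthogonal to $w$, one computes
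$$[w\wedge x,w\wedge y]=x\wedge y+w\wedge\big(w\langle x,Jy\rangle\big).$$
Together with $(w\mu)\wedge y=w\wedge(y\bar\mu)$ for $\mu\in\K$, this gives $\mathfrak h=\mathfrak g_V$. The positive lines of $V$ form a connected $G_V$-orbit, and so do the isotropic ones. Letting $V$ grow, we see that $C$ contains one of the two dense $G$-orbits. So $C=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal} in finite rank]
It suffices to show that $G/Z$ is minimal. Indeed, a coarser Hausdorff group topology on $\Isom(X)$ then induces the Polish topology on $G/Z$. This subgroup is complete for its two-sided uniformity, hence closed, hence open since its index is finite.

Let $\sigma$ be the pullback to $G$ of a coarser Hausdorff group topology on $G/Z$. Fix a standard copy of $\SO(1,2)^\circ$ in $G$, a unipotent $u\ne1$ in it, and the isotropic line $\xi$ fixed by $u$ in the corresponding space of dimension $3$. The elements of the stabilizer $G_\xi$ acting trivially on the successive quotients of $0\subset\xi\subset(J\xi)^\perp\subset\HH$ form a normal subgroup. It is nilpotent of class at most $2$ and contains $u$. So $G_\xi$ lies in the $\sigma$-closed set $\{g;\ [[u,gug^{-1}],u]\in Z\}$. This set is proper, since $u$ and $gug^{-1}$ generate a non-abelian free group for some $g\in\SO(1,2)^\circ$. Hence $G_\xi$ is not $\sigma$-dense.

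There is thus a bounded $\sigma$-continuous right-invariant pseudometric $\delta$ on $G$ such that $f(g\xi)=\delta(g,G_\xi)$ is not constant. This function on isotropic lines satisfies $|f(g\eta)-f(\eta)|\le\delta(g,1)$. Apply Lemma~\ref{stiefel} with $p=1$ to $x_-$, and use the unitary group of $\K^p$ for $x_+$. This shows that $f$ is weakly uniformly continuous on pairs $(x_+,x_-)$ of unit vectors. So $f$ extends continuously to $\Lambda$, with the same inequality.

Let $\mathcal A$ be the set of $\varphi\in C(\Lambda)$ such that $\|\varphi\circ g-\varphi\|_\infty\to0$ as $g\to1$ for $\sigma$. It is $G$-invariant and contains $f$. By Lemma~\ref{prime}, it separates points, so it generates the topology of the compact space $\Lambda$.

Let $(g_\alpha)$ be a universal net converging to $1$ for $\sigma$. We have shown that $g_\alpha\eta\to\eta$ for all $\eta\in\Lambda$. The weak and norm topologies agree on spheres. So for each isotropic $x\ne0$, we can write $g_\alpha x=x_\alpha\lambda_\alpha(x)$ with $\lambda_\alpha(x)\in\K$ and $x_\alpha\to x$ in norm. If $x,y$ are isotropic and $\langle x,Jy\rangle\ne0$, invariance of the form gives $|\lambda_\alpha(x)||\lambda_\alpha(y)|\to1$. Each such $x$ belongs to a triple of isotropic vectors no two of which are $J$-orthogonal, so $|\lambda_\alpha(x)|\to1$. The net being universal, $\lambda_\alpha(x)$ converges. Every vector is a sum of two isotropic ones. Hence $g_\alpha$ converges pointwise to a linear map, which lies in $Z$ by Lemma~\ref{scalar}. So $g_\alpha\to1$ in the Polish group $G/Z$, and the two topologies coincide.
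\end{proof}

\subsection{Infinite rank}
\begin{proof}[Proof of Theorem~\ref{minimal} in infinite rank]
The formula
$$d_\infty(gK,hK)=\log\max(\|g^{-1}h\|,\|h^{-1}g\|)$$
defines a $G$-invariant metric on $X$ with $d_\infty(o,e^Yo)=\|Y\|$. So $d_\infty\le d$, and by Proposition~\ref{isom} all of $\Isom(X)$ preserves $d_\infty$. Pointwise convergence for $d_\infty$ is therefore a Hausdorff group topology on $\Isom(X)$, coarser than the Polish one. The operators $g_n=\exp\big(n^{-1/2}\sum_{i\le n}Y_{\xi_i}\big)$ tend to $1$ in norm, hence for this topology. But $d(o,g_no)$ is a positive constant, so this topology is strictly coarser.
\end{proof}

\begin{thebibliography}{ORS93}
\bibitem[BT23]{BT23} G. Basso and T. Tsankov, \emph{Topological dynamics of kaleidoscopic groups}, Adv. Math. 416 (2023).
\bibitem[Duc15]{Duc15} B. Duchesne, \emph{Infinite dimensional Riemannian symmetric spaces with fixed-sign curvature operator}, Ann. Inst. Fourier 65 (2015); arXiv:1204.6012.
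\bibitem[Duc19]{Duc19} B. Duchesne, \emph{Representations of infinite dimension orthogonal groups of quadratic forms with finite index}, arXiv:1907.09803.
\bibitem[Duc23]{Duc23} B. Duchesne, \emph{The Polish topology of the isometry group of the infinite dimensional hyperbolic space}, Groups Geom. Dyn. 17 (2023); arXiv:2005.12204.
\bibitem[Gla76]{Gla76} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.
\bibitem[Gla83]{Gla83} S. Glasner, \emph{Proximal flows of Lie groups}, Israel J. Math. 45 (1983).
\bibitem[GK70]{GK70} I. Gohberg and M. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.
\bibitem[GM83]{GM83} M. Gromov and V. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983).
\bibitem[GPS88]{GPS88} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988).
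\bibitem[Kec95]{Kec95} A. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem[Kri76]{Kri76} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. 104 (1976).
\bibitem[Kwi18]{Kwi18} A. Kwiatkowska, \emph{Universal minimal flows of generalized Wa\.zewski dendrites}, J. Symb. Log. 83 (2018).
\bibitem[Mar91]{Mar91} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[MP19]{MP19} N. Monod and P. Py, \emph{Self-representations of the M\"obius group}, Ann. H. Lebesgue 2 (2019).
\bibitem[ORS93]{ORS93} E. Odell, H. Rosenthal and Th. Schlumprecht, \emph{On weakly null FDD's in Banach spaces}, Israel J. Math. 84 (1993).
\bibitem[PT71]{PT71} C. Pearcy and D. Topping, \emph{On commutators in ideals of compact operators}, Michigan Math. J. 18 (1971).
\bibitem[Rat91]{Rat91} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991).
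\bibitem[Sha62]{Sha62} D. Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. 103 (1962).
\bibitem[Sol99]{Sol99} S. Solecki, \emph{Polish group topologies}, in Sets and proofs, Cambridge Univ. Press, 1999.
\bibitem[Sto84]{Sto84} L. Stojanov, \emph{Total minimality of the unitary groups}, Math. Z. 187 (1984).
\bibitem[Tsa13]{Tsa13} T. Tsankov, \emph{Automatic continuity for the unitary group}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem[Zuc21]{Zuc21} A. Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems 41 (2021).
\end{thebibliography}

\end{document}
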